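# A short proof of the eigenvalue asymptotics for conical layers and δ-interactions on cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ourmières-Bonafos and Pankrashkin found the rate at which eigenvalues accumulate for the Dirichlet Laplacian in a conical layer and for an attractive δ-interaction on a cone. We give one short proof of both theorems. It uses a single cut-off, independent of the energy, the projection onto the transverse ground state, and Sturm's oscillation theorem. It also improves the remainder from $o(|\ln E|)$ to $O(1)$ and needs a $C^3$ cross-section instead of a $C^4$ one.

## 1. The theorem

Let $\gamma$ be a simple closed $C^3$ curve of length $\ell$ on the unit sphere of $\mathbb R^3$, with arc-length parametrization $\Gamma:\mathbb T=\mathbb R/\ell\mathbb Z\to\gamma$. Put $n=\Gamma\times\Gamma'$ and define the geodesic curvature $\kappa\in C^1(\mathbb T)$ by $n'=\kappa\Gamma'$. The cone over $\gamma$ and the layer around it are
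$$S=\{r\Gamma(s):r\ge0,\ s\in\mathbb T\},\qquad \Lambda=\{y\in\mathbb R^3:\operatorname{dist}(y,S)<\tfrac12\}.$$
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\mathcal K=-\partial_s^2-\kappa^2/4$ in $L^2(\mathbb T)$, and set
$$k_S=\frac1{2\pi}\sum_{\lambda_j<0}\sqrt{-\lambda_j}.$$

Let $H$ be the self-adjoint operator in $L^2(\Omega)$ defined by the form
$$\int_\Omega|\nabla u|^2\,dy-\alpha\int_S|u|^2\,d\sigma,\qquad u\in H^1_0(\Omega),$$
in either of the two cases below. The table also defines a threshold $\mu$, an interval $I$ and a unit vector $\psi\in L^2(I)$.

| | $\Omega$ | $\alpha$ | $\mu$ | $I$ | $\psi(t)$ |
|---|---|---|---|---|---|
| layer | $\Lambda$ | $0$ | $\pi^2$ | $(-\frac12,\frac12)$ | $\sqrt2\cos\pi t$ |
| δ-interaction | $\mathbb R^3$ | $1$ | $-\frac14$ | $\mathbb R$ | $e^{-\lvert t\rvert/2}/\sqrt2$ |

Other widths and coupling constants reduce to these by scaling. For $E>0$, let $N(E)$ be the dimension of the spectral subspace of $H$ for $(-\infty,\mu-E)$.

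**Theorem.** *In both cases $\sigma_{\rm ess}(H)=[\mu,\infty)$, and*
$$N(E)=k_S|\ln E|+O(1)\qquad\text{as }E\to0^+.$$

If $\gamma$ is not a great circle, then $\kappa\not\equiv0$, and testing $\mathcal K$ on the constant function gives $\lambda_1<0$. Thus $k_S>0$, and $H$ has infinitely many eigenvalues below $\mu$.

### Previous results

For circular cones, the discrete spectrum was shown to be infinite by Exner and Tater [ET] for the layer, and by Behrndt, Exner and Lotoreichik [BEL] for the δ-interaction. The accumulation rates were found in [DOR] and [LO].

Ourmières-Bonafos and Pankrashkin [OP] proved the theorem for general $C^4$ cross-sections, with remainder $o(|\ln E|)$. Egger, Kerner and Pankrashkin [EKP] adapted that proof to a class of potentials depending on the distance to $S$, which we do not consider. I know of no other proof for general cross-sections.

Both papers rely on the Kirsch–Simon asymptotics for inverse-square potentials [KS]. For such potentials in $\mathbb R^d$, Hassell and Marshall [HM] obtained a bounded remainder.

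### What is new

The proof in [OP] treats the two operators separately. For the δ-interaction it uses:

- exponential estimates for the transverse operator truncated to a long interval, with Dirichlet and with Neumann conditions;
- Neumann bracketing, with an extra collar to absorb boundary terms;
- a cut at a radius depending on $E$, and an eigenvalue count in each of about $|\ln E|^{1/2}$ boxes;
- a final limit in which the aperture of a conical neighbourhood of $S$ tends to zero.

The present proof needs none of these steps, does not use [KS], and treats both operators at once.

The reason is as follows. Let $r$ and $t$ be the radial and normal coordinates. All errors, *including those caused by the cut-off*, are controlled by one weight $\tau=(R+|t|)/r$, with $R$ fixed. The supremum of $\tau$ across a conical neighbourhood does not decay as $r\to\infty$, but its average against $\psi^2\,dt$ is $O(1/r)$. So we keep the untruncated ground state $\psi$ and average the errors. Multiplying by $\psi$ bounds $N(E)$ from below, and projecting onto $\psi$ bounds it from above.

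The remainder $O(1)$ and the $C^3$ hypothesis are by-products, which I have not seen stated before. For the layer, $O(1)$ could also be obtained by combining [OP] with the method of [HM].

The individual tools are classical. The change of unknown in §2.3 is standard for layers [DEK, OP]. Projection onto a transverse ground state is the Born–Oppenheimer method; see, for example, [DR, KRRS]. Identity (8) is the IMS formula [CFKS]. The phase argument in §3 is the one used in [HM].

## 2. Preliminaries

Functions are real-valued until §4.3. We write $\mathrm{Lip}_c$ for compactly supported Lipschitz functions. No constant depends on $E$.

### 2.1. The index

The *index* $\operatorname{ind}a$ of a quadratic form $a$ is the supremum of the dimensions of the subspaces on which $a$ is negative definite. It is additive over finite direct sums. Moreover,
$$T\text{ linear and } b(Tu)\le a(u)\text{ for all }u\quad\Longrightarrow\quad\operatorname{ind}a\le\operatorname{ind}b,\tag{1}$$
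since $T$ maps each negative subspace of $a$ injectively to a negative subspace of $b$.

Let $\mathcal D$ consist of the $u\in\mathrm{Lip}_c(\mathbb R^3)$ that vanish outside $\Omega$. It is a dense subspace of $H_0^1(\Omega)$. By the min-max principle, $N(E)=\operatorname{ind}h_E$, where
$$h_E(u)=\int_\Omega\big(|\nabla u|^2+(E-\mu)u^2\big)\,dy-\alpha\int_Su^2\,d\sigma,\qquad u\in\mathcal D.$$

### 2.2. The transverse form

For $w\in H^1_0(I)$ put
$$q(w)=\int_I(w'^2-\mu w^2)\,dt-\alpha w(0)^2,\qquad w^\perp=w-\langle w,\psi\rangle_I\,\psi,$$
where the subscript $I$ refers to $L^2(I)$. Integration by parts gives $q(\psi,w)=0$ for every $w$. We need two facts, valid for all $w$ and all bounded Lipschitz $\chi$:
$$q(\chi\psi)=\int_I\chi'^2\psi^2\,dt,\qquad\qquad q(w)\ge\tfrac14\|w^\perp\|_I^2.\tag{2}$$

The first follows from $q(\psi,\chi^2\psi)=0$. For the layer, the second holds because the next Dirichlet eigenvalue of $I$ is $4\pi^2$. For the δ-interaction, choose $c$ so that $w-c\psi$ vanishes at $0$. Then
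$$q(w)=q(w-c\psi)\ge\tfrac14\|w-c\psi\|_I^2\ge\tfrac14\|w^\perp\|_I^2.$$

### 2.3. Coordinates

For small $\varepsilon\in(0,1)$, the map $(r,s,t)\mapsto y=r\Gamma(s)+tn(s)$ is a $C^2$ diffeomorphism of $\{|t|<\varepsilon r\}$ onto an open cone $U\supset S\setminus\{0\}$, and $\operatorname{dist}(y,S)=|t|$. This is the tubular neighbourhood theorem for $\gamma$ in the sphere, extended by homogeneity. The Euclidean metric becomes
$$dr^2+r^2J^2ds^2+dt^2,\qquad J=1+t\kappa(s)/r,$$
and we take $\varepsilon$ so small that $\frac12\le J\le\frac32$.

Put $r=e^x$ and $D=(\partial_x,\partial_s)$, and let $Z=(0,\infty)\times\mathbb T$ carry the measure $dx\,ds$. Then $dy=r^2J\,dx\,ds\,dt$ and $d\sigma=r^2dx\,ds$.

Let $u\in\mathcal D$ be supported in $U\cap\{r>1\}$. Set $v=J^{1/2}u$, extended by zero to $Z\times I$. Since $J_t=\kappa/r$ does not depend on $t$, one integration by parts gives
$$\int_IJu_t^2\,dt=\int_I\Big(v_t-\frac{J_t}{2J}v\Big)^2dt=\int_I\Big(v_t^2-\frac{\kappa^2}{4r^2J^2}v^2\Big)dt .$$
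Hence, with $q$ acting in the variable $t$,
$$h_E(u)=\int_Z\Big(r^2q(v)+Er^2\|v\|_I^2+\int_IG(v)\,dt\Big),\tag{3}$$
where
$$G(v)=\Big(v_x-\frac{J_x}{2J}v\Big)^2+\frac1{J^2}\Big(v_s-\frac{J_s}{2J}v\Big)^2-\frac{\kappa^2}{4J^2}v^2$$
on the support of $v$, and $G(v)=0$ elsewhere.

Each of $J-1$, $J_x$ and $J_s$ is $O(|t|/r)$. Therefore
$$\Big|G(v)-|Dv|^2+\frac{\kappa^2}4v^2\Big|\le C_0\frac{|t|}r\big(|Dv|^2+v^2\big),\tag{4}$$
with $C_0$ depending only on $\|\kappa\|_{C^1}$. We fix $\varepsilon$ once and for all so that also $C_0\varepsilon\le\frac12$.

*The trace on $S$.* The usual trace facts hold despite the vertex. Integrate
$$u(r,s,0)^2\le\int_0^{\varepsilon r}\Big(2|uu_t|+\frac{u^2}{\varepsilon r}\Big)dt$$
over $S$ and use Hardy's inequality $\|u/|y|\|_2\le2\|\nabla u\|_2$. This gives $\int_Su^2\,d\sigma\le C\|u\|_2\|\nabla u\|_2$ on $H^1(\mathbb R^3)$. So the form of $H$ is closed and semibounded. Applying the inequality to $u$ times a bump function and using Rellich's theorem shows that the trace $H^1(\mathbb R^3)\to L^2(S\cap B)$ is compact for every ball $B$.

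### 2.4. The cut-off

Fix a smooth $\vartheta:\mathbb R\to[0,\frac\pi2]$ equal to $0$ on $(-\infty,\frac\varepsilon2]$ and to $\frac\pi2$ on $[\varepsilon,\infty)$. For a constant $R\ge1$, to be chosen in §4.2, put
$$\tau=\frac{R+|t|}r,\qquad\theta=\vartheta(\tau),\qquad\chi=\cos\theta .$$
Setting $\theta=\frac\pi2$ outside $U$ makes $\theta$ a Lipschitz function on $\mathbb R^3$. The support of $\chi$ lies in $\{\tau\le\varepsilon\}\subset U\cap\{r>R\}$.

The functions $1-\chi$ and $r|\nabla\theta|=|\vartheta'(\tau)|\sqrt{1+\tau^2}$ are bounded and vanish for $\tau\le\varepsilon/2$. Thus, **with $C$ independent of $R$**,
$$1-\chi+r|\nabla\theta|\le C\min(\tau,1),\qquad|\nabla\theta|\le C/R.\tag{5}$$
The average of $\tau$ is
$$\bar\tau:=\int_I\tau\psi^2\,dt=\Big(R+\int_I|t|\psi^2\,dt\Big)e^{-x}.\tag{6}$$

## 3. Counting on a half-cylinder

**Lemma.** *Let $P(x)>0$ be smooth and $V(x,s)$ continuous for $x\ge0$, with $P=1+O(e^{-x})$ and $V=-\kappa^2/4+O(e^{-x})$. For $0<E<1$, the form*
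$$m_E(f)=\int_Z\Big(P|Df|^2+(V+Ee^{2x})f^2\Big),\qquad f\in\mathrm{Lip}_c(Z),\tag{7}$$
*has index $k_S|\ln E|+O(1)$.*

**Proof.** The function $V$ lies between two functions of the form $-P\kappa^2/4+ce^{-x}$ with $c\in\mathbb R$. By (1), we may assume that it is of this form. Expand $f=\sum g_j(x)e_j(s)$ in orthonormal eigenfunctions of $\mathcal K$. Then
$$m_E(f)=\sum_j\int_0^\infty\big(Pg_j'^2+W_jg_j^2\big)\,dx,\qquad W_j=\lambda_jP+ce^{-x}+Ee^{2x}.$$
There is a $j_0$, independent of $E$, such that $W_j\ge0$ for $j>j_0$. By (1), $\operatorname{ind}m_E$ is the sum of the indices of the first $j_0$ summands. Fix $j\le j_0$ and drop it from the notation.

By Sturm's oscillation theorem, the index of $\int_0^\infty(Pg'^2+Wg^2)\,dx$ on $\mathrm{Lip}_c(0,\infty)$ equals the number of zeros in $(0,\infty)$ of the solution of
$$(Pg')'=Wg,\qquad g(0)=0,\quad g'(0)=1.$$
(This is the theorem for the Dirichlet problem on a bounded interval [T, §5.5], with the right endpoint sent to infinity.)

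*Case $\lambda\ge0$.* The form is bounded below by a positive multiple of $\int_0^\infty(g'^2-Ce^{-x}g^2)\,dx$, which does not depend on $E$. The latter has finite index. Indeed, $Ce^{-x}<1/(4x^2)$ for large $x$, and $g''+g/(4x^2)=0$ has the positive solution $\sqrt x$. By Sturm comparison, nonzero solutions of $g''+Ce^{-x}g=0$ have finitely many zeros in $(0,\infty)$. So this case contributes $O(1)$.

*Case $\lambda=-\omega^2$ with $\omega>0$.* Write $\omega g=\rho\sin\varphi$ and $Pg'=\rho\cos\varphi$, with $\rho>0$ and $\varphi(0)=0$. Then
$$\varphi'=\frac\omega P\cos^2\varphi-\frac W\omega\sin^2\varphi=\omega+O(e^{-x}+Ee^{2x}).$$
Define $L$ by $Ee^{2L}=1+\sup|\lambda P+ce^{-x}|$, so that $L=\frac12|\ln E|+O(1)$. Integration gives $\varphi(L)=\omega L+O(1)$.

The zeros of $g$ are the points where $\varphi\in\pi\mathbb Z$, and $\varphi'>0$ at each of them. So $g$ has $\omega L/\pi+O(1)$ zeros in $(0,L]$. Beyond $L$ we have $W>0$, so $(Pgg')'=Pg'^2+Wg^2>0$, and $g$ has at most one more zero. This case therefore contributes $\frac\omega{2\pi}|\ln E|+O(1)$.

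Summing over $j\le j_0$ proves the lemma. ∎

## 4. Proof of the theorem

### 4.1. Lower bound: multiply by $\psi$

Given $f\in\mathrm{Lip}_c(Z)$, put $v=\chi\psi f$. Let $u=J^{-1/2}v$, extended by zero, so that $u\in\mathcal D$. By (5),
$$|Dv-\psi Df|+|v-\psi f|\le C\min(\tau,1)\,\psi\,\big(|Df|+|f|\big).$$
Together with (4), this gives
$$G(v)\le\psi^2\Big(|Df|^2-\frac{\kappa^2}4f^2+C\tau\big(|Df|^2+f^2\big)\Big).$$
Also $\|v\|_I^2\le f^2$, and by (2) and (5),
$$r^2q(v)=f^2\int_Ir^2\chi_t^2\psi^2\,dt\le C\bar\tau f^2.$$
Inserting these bounds into (3), we get
$$h_E(u)\le\int_Z\Big((1+C\bar\tau)|Df|^2+\Big(-\frac{\kappa^2}4+C\bar\tau+Ee^{2x}\Big)f^2\Big).$$
By (6), the right side is a form of type (7). The map $f\mapsto u$ is linear, so (1) and the Lemma give
$$N(E)\ge k_S|\ln E|-O(1).$$

### 4.2. Upper bound: project onto $\psi$

Given $u\in\mathcal D$, put $u_1=u\cos\theta$ and $u_2=u\sin\theta$. Then $u_1^2+u_2^2=u^2$ and $|\nabla u_1|^2+|\nabla u_2|^2=|\nabla u|^2+|\nabla\theta|^2u^2$. Hence
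$$h_E(u)=\tilde h_E(u_1)+\tilde h_E(u_2),\qquad\text{where}\quad\tilde h_E(w)=h_E(w)-\int_\Omega|\nabla\theta|^2w^2\,dy.\tag{8}$$

**The piece $u_1$.** Put $v=J^{1/2}u_1$ and $f=\langle v,\psi\rangle_I\in\mathrm{Lip}_c(Z)$, so that $v=f\psi+v^\perp$. The quantity $\tilde h_E(u_1)$ is given by (3) with $G(v)$ replaced by $G(v)-r^2|\nabla\theta|^2v^2$.

On the support of $v$ we have $C_0\tau\le\frac12$, and hence $1-C_0\tau\ge(1+2C_0\tau)^{-1}$. So (4) and (5) give
$$G(v)-r^2|\nabla\theta|^2v^2\ge\frac{|Dv|^2}{1+2C_0\tau}-\Big(\frac{\kappa^2}4+C_1\min(\tau,1)\Big)v^2,$$
with $C_1$ independent of $R$.

We integrate this over $t$. Since $Df=\int_I\psi\,Dv\,dt$, the Cauchy–Schwarz inequality gives
$$|Df|^2\le(1+2C_0\bar\tau)\int_I\frac{|Dv|^2}{1+2C_0\tau}\,dt .$$
For the remaining terms we use
$$\|v\|_I^2=f^2+\|v^\perp\|_I^2,\qquad\int_I\min(\tau,1)\,v^2\,dt\le2\bar\tau f^2+2\|v^\perp\|_I^2,\qquad q(v)\ge\tfrac14\|v^\perp\|_I^2 .$$
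The result is
$$\tilde h_E(u_1)\ge m_E(f)+\int_Z\Big(\frac{r^2-\kappa^2}4-2C_1\Big)\|v^\perp\|_I^2,$$
where $m_E$ is the form (7) with $P=(1+2C_0\bar\tau)^{-1}$ and $V=-\kappa^2/4-2C_1\bar\tau$.

Now fix $R$ so large that $R^2\ge\max\kappa^2+8C_1$ and, by (5), $|\nabla\theta|^2\le\frac18$. Since $v=0$ for $r\le R$, the last integral is nonnegative. Thus $\tilde h_E(u_1)\ge m_E(f)$.

**The piece $u_2$.** Outside a fixed large ball $B$, every point of $\Lambda$ lies in $U$ and has $\tau\le\varepsilon/2$. So $u_2=0$ on $\Lambda\setminus B$, and in particular on $S\setminus B$. Since $|\nabla\theta|^2\le\frac18$, it follows that
$$\tilde h_E(u_2)\ge b(u_2),\qquad b(w):=\tfrac18\|w\|_{H^1(\mathbb R^3)}^2-\|Mw\|^2 .$$
Here $Mw=4w|_B\in L^2(B)$ for the layer, and $Mw=w|_{S\cap B}\in L^2(S\cap B)$ for the δ-interaction. In both cases $M$ is compact on $H^1(\mathbb R^3)$. So $\operatorname{ind}b$, which is the number of eigenvalues of $M^*M$ above $\frac18$, is finite. It does not depend on $E$.

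**Conclusion.** We have shown that $h_E(u)\ge m_E(f)+b(u_2)$, and the map $u\mapsto(f,u_2)$ is linear. By (1) and the Lemma,
$$N(E)\le\operatorname{ind}m_E+\operatorname{ind}b=k_S|\ln E|+O(1).$$

### 4.3. The essential spectrum

Since $N(E)$ is finite for every $E\in(0,1)$, we have $\sigma_{\rm ess}(H)\subset[\mu,\infty)$.

Conversely, let $k\ge0$. Choose $\eta\in C_c^\infty(\{(r,t):|t|<\varepsilon r\})$ equal to $1$ near $(1,0)$. For large $a$ put
$$u_a=e^{ikr}\,\psi(t)\,\eta(r/a,t/a)\in H_0^1(\Omega).$$
The jump of $\partial_tu_a$ across $S$ is $-\alpha u_a$. Integration by parts therefore shows that $u_a\in\operatorname{dom}H$, with $Hu_a=-\Delta u_a$ in $\Omega\setminus S$. On functions independent of $s$,
$$\Delta=\partial_r^2+\partial_t^2+\frac{\partial_r+\kappa\,\partial_t}{rJ}.$$
We have $-\psi''=\mu\psi$ for $t\neq0$, and $rJ$ is comparable to $a$ on the support of $u_a$. Hence
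$$|(H-\mu-k^2)u_a|\le Ca^{-1}\big(|\psi|+|\psi'|\big)$$
on that support. As $dy=rJ\,dr\,ds\,dt$, it follows that $\|(H-\mu-k^2)u_a\|=O(1)$, whereas $\|u_a\|\ge ca$ for some $c>0$.

Letting $a\to\infty$ gives $\mu+k^2\in\sigma(H)$. So $\sigma(H)$ contains $[\mu,\infty)$. This half-line has no isolated points, so it lies in $\sigma_{\rm ess}(H)$. The theorem is proved. ∎
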